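# Stringy Information above the Mass Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giveon and Itzhaki argued that a mode bound to the atmosphere of black fivebranes has a second component on folded strings in the interior, and that a mode which escapes to infinity has none. We show that every mode has such a partner. This follows from an operator identity which is exact in $\alpha'$ and holds for any level $k$, for any radial momentum, and in sphere correlators with any number of primaries. The identity fixes the amplitude of the partner. Per unit incident wave this amplitude is independent of the energy, and it stays finite at integer $k$. We show that the partner is a fusion of winding operators, give it in closed form, and exhibit it as a pole of the exact correlators.

## 1. Introduction and summary

Several proposals for getting information out of a black hole (BH) identify degrees of freedom behind the horizon with degrees of freedom outside it [1]. If something of this kind happens in string theory, it ought to apply to the quanta that actually leave. Black fivebranes are a good place to ask whether it does, because their near-horizon region is an exact worldsheet CFT, the coset $SL(2,\mathbb R)_k/U(1)$ [2].

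In the Euclidean coset, the graviton condensate $I$ comes together with a condensate of winding strings $W^\pm$. This is the FZZ duality [3,4]. Giveon, Itzhaki and Kutasov generalized it to excited states, pairing the general relativity (GR) modes bound to the cigar with winding modes [5]. Giribet verified this generalized (GFZZ) duality in three-point functions [6] and in correlators with maximal winding violation [7].

In real time, $W^\pm$ are not local with respect to energy eigenstates. Giveon and Itzhaki therefore proposed [8] to use the fusion $F\sim W^+*W^-$, which is the second screening operator of [9]. They interpreted it as a condensate of the folded strings of [10], filling the BH interior. A related Lorentzian reading of the FZZ duality was developed in [11].

This led to the main claim of [12]. A GR mode $V$ that is trapped below the mass gap has a GFZZ dual $W_V$, and hence a partner $F_V\sim W^+*W_V$ on the folded string. The argument uses an isomorphism between discrete representations. Modes above the gap belong to continuous representations, and were said to have no partner. Below the gap, $F_V$ was defined through an infinite sum, and neither its amplitude nor its correlators were computed.

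Here we remove these restrictions. Let $\Phi_j(x)$ be the primary of spin $j$ in the underlying $H_3^+$ model, where $x$ is the boundary coordinate. We define an operator $F_j(x)$ by acting with a fractional power of a current on the primary of spin $k-1-j$, and show that

$$\Phi_j(x)=\frac{k}{\pi}\,\lambda^{k-1-2j}\,\frac{\Gamma\!\left(\frac{2j+1}{k}\right)}{\Gamma\!\left(1-\frac{2j+1}{k}\right)}\;F_j(x). \tag{1.1}$$

The constant $\lambda$ measures the mass of the BH. We then establish the following.

1. For the discrete representations, $F_j$ reproduces the operators $F_V$ of [12]. Thus (1.1) turns their claim into an equality of correlators, with a definite coefficient.
2. Equation (1.1) holds equally for the continuous representations. The modes that escape to infinity have partners too.
3. For a mode with unit incident wave, the amplitude of the partner is $\lambda_W^2$, the square of the winding condensate, at every energy.
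4. Far from the BH the partner is a double integral of $W^+W^-$ around the incident wave. When $k-1-2j$ is a positive integer, it reduces to an explicit local operator.

The derivation of (1.1) rests on the Ribault–Teschner relation [13] and on standard properties of Liouville theory. Several of the ideas have earlier forms. That complex powers of currents implement affine Weyl reflections is due to Malikov, Feigin and Fuchs [14], and fractional powers of $\beta$ were used to build conformal blocks in [15]. Liouville reflection was used in [16] to explain a different symmetry of the four-point KZ equation. The winding dual of $\Phi_j(x)$ is the series identification of [17], which has been used to reduce spectrally flowed correlators to unflowed ones [18]. One may think of (1.1) as an ordinary reflection performed between two such identifications. Screening operators that create poles of $\gamma$ appear in [19]. To our knowledge, neither (1.1) nor its consequence for the BH has been stated before.

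Our results concern the worldsheet CFT on the sphere. The reading of $F$ as a string that fills the interior is taken from [8,12], and we do not derive it.

### 1.1 Outline of the paper

Section 2 describes the background and states the published results that we use. In section 3 we derive (1.1) and show that the partner is a component of the exact state. In section 4 we identify it with the fusion and find its closed form, which also gives a second derivation of its amplitude. Section 5 turns to the Lorentzian BH, and section 6 is a discussion. Two calculations are left to appendices.

## 2. Black fivebranes

In the first subsection we recall the modes and the condensates. In the second we list the exact results on which the rest of the paper depends.

### 2.1 Modes and condensates

The near-horizon theory of $k$ near-extremal NS fivebranes is $SL(2,\mathbb R)_k/U(1)\times SU(2)_k\times T^5$. The supersymmetric $SL(2,\mathbb R)$ theory consists of free fermions and a bosonic theory at level $k_b=k+2$. Our identity involves only the bosonic factor, so we work with it and allow any $k>0$. We set $\alpha'=2$ and write

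$$Q=\sqrt{2/k},\qquad b=1/\sqrt k,\qquad h=j+1,\qquad \Delta(z)=\frac{\Gamma(z)}{\Gamma(1-z)} .$$

A mode of spin $j$ is a combination of $e^{Qj\phi}$ and $e^{-Qh\phi}$ at large radial coordinate $\phi$. For a massless mode of energy $E$, the mass-shell condition of the superstring is

$$2j+1=\sqrt{1-2kE^2}. \tag{2.1}$$

Modes with $E^2<1/2k$ have real $j$ and are bound. Modes with $E^2>1/2k$ have $j\in-\frac12+i\mathbb R$ and scatter.

At large $\phi$ we use the Wakimoto fields, with $\phi(z)\phi(0)\sim-\log|z|^2$ and $\beta(z)\gamma(0)\sim1/z$. The current $J^-$ is $\beta$, and the sign of $\bar\beta$ is chosen so that $\beta\bar\beta=|\beta|^2$. With $X=X_L+X_R$ the Euclidean time, the condensates are

$$I=|\beta|^2e^{-Q\phi},\qquad F=|\beta|^{2k}e^{-2\phi/Q},\qquad W^\pm=e^{-w_\pm},\qquad w_\pm=\frac{\phi}{Q}\mp i\sqrt{\frac{k_b}{2}}\,(X_L-X_R). \tag{2.2}$$

Their sizes are fixed by one constant $\lambda$ [20]:

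$$\pi\lambda_I\Delta(1/k)=\lambda,\qquad \pi\lambda_F\Delta(k)=\lambda^k,\qquad \lambda_W=\frac k\pi\lambda^{k/2}. \tag{2.3}$$

We will need two standard integrals:

$$\int d^2c\,|c|^{2a-2}e^{c\beta-\bar c\bar\beta}=\pi\Delta(a)|\beta|^{-2a}, \tag{2.4}$$

$$\int d^2\xi\,\xi^{a}\bar\xi^{\bar a}|1-\xi|^{2s}=\pi\Delta(1+s)\frac{\Gamma(1+a)\,\Gamma(-1-\bar a-s)}{\Gamma(-\bar a)\,\Gamma(2+a+s)},\qquad a-\bar a\in\mathbb Z. \tag{2.5}$$

As usual, integrals of this type are defined by analytic continuation in their exponents.

### 2.2 $H_3^+$ and Liouville

Let $\Psi_j(\mu|z)$ be the $H_3^+$ primaries on which $J^-_0$ and $\bar J^-_0$ act as $\mu$ and $\bar\mu$. Ribault and Teschner showed [13] that their $n$-point functions on the sphere are Liouville correlators:

$$\Big\langle\prod_{i=1}^n\Psi_{j_i}(\mu_i|z_i)\Big\rangle=\mathcal N\,\delta^2\Big(\sum_i\mu_i\Big)\,|\Theta_n|^2\,\Big\langle\prod_{i=1}^nV_{\alpha_i}(z_i)\prod_{a=1}^{n-2}V_{-1/2b}(y_a)\Big\rangle_L . \tag{2.6}$$

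Here $\alpha_i=bh_i+1/2b$, and $y_a$, $v$ and $\Theta_n$ are defined by

$$\sum_i\frac{\mu_i}{z-z_i}=v\,\frac{\prod_a(z-y_a)}{\prod_i(z-z_i)},\qquad \Theta_n=v\prod_{i<l}z_{il}^{k/2}\prod_{a<a'}y_{aa'}^{k/2}\prod_{i,a}(z_i-y_a)^{-k/2}. \tag{2.7}$$

We have rescaled their fields by $-\pi$, so that $\mathcal N$ is a constant. The Liouville coupling is $\lambda_I$. It has a fixed value in [13], and other values are reached by shifting $\phi$.

Liouville correlators are meromorphic in the momenta. With $Q_L=b+1/b$, they have the following three properties [21]. The first is reflection:

$$V_\alpha=r(p)\,V_{Q_L-\alpha},\qquad bp=2\alpha-Q_L,\qquad r(p)=-\lambda^{-p}\,\frac{\Gamma(1+p)\,\Gamma(1+p/k)}{\Gamma(1-p)\,\Gamma(1-p/k)}. \tag{2.8}$$

The second is the degenerate OPE, in which the dots stand for descendants:

$$V_{-1/2b}(y)V_\alpha(0)=|y|^{2\alpha/b}\big(V_{\alpha-1/2b}+\dots\big)+C_-(\alpha)\,|y|^{2(Q_L-\alpha)/b}\big(V_{\alpha+1/2b}+\dots\big). \tag{2.9}$$

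The third is the pole at which charge is conserved without screening:

$$\Big\langle\prod_aV_{\alpha_a}(z_a)\Big\rangle_L\simeq\frac{1}{\sum_a\alpha_a-Q_L}\prod_{a<a'}|z_{aa'}|^{-4\alpha_a\alpha_{a'}} . \tag{2.10}$$

At large $\phi$,

$$\Psi_j(\mu)\simeq e^{\mu\gamma-\bar\mu\bar\gamma}\left(|\mu|^{2h}e^{-Qh\phi}+r(2j+1)\,|\mu|^{-2j}e^{Qj\phi}\right).$$

We normalize the $x$-basis primary as

$$\Phi_j(x)=\frac{\Delta(-2j-1)}{\pi}\int d^2\mu\,|\mu|^{2j}e^{-\mu x+\bar\mu\bar x}\,\Psi_j(\mu). \tag{2.11}$$

Using (2.4), its asymptotic form is

$$\Phi_j(x)\simeq|\gamma-x|^{-4h}e^{-Qh\phi}+A_j\,\delta^2(\gamma-x)\,e^{Qj\phi},\qquad A_j=\frac\pi k\,\lambda^{-2j-1}\Delta\Big(\frac{2j+1}{k}\Big). \tag{2.12}$$

We define $\Phi_j(\infty)=\lim_{x\to\infty}|x|^{4h}\Phi_j(x)$. By (2.4) and (2.11), it is the coefficient of $|\mu|^{2h}$ in the small-$\mu$ expansion of $\Psi_j(\mu)$.

## 3. The exact partner

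We first define $F_j$ and state the identity, and then derive it. The last two subsections explain in what sense $F_j$ is a component of the state, and what happens at integer values of the parameters.

### 3.1 The operator $F_j$

Consider $\Phi_j(\infty|z_0)$ in a correlator with $n\ge2$ operators $\Psi_{j_i}(\mu_i|z_i)$. Since it sits at $\mu=0$, the current $J^-$ has no pole at $z_0$. Moreover, $J^-$ has no singularity with itself. The Ward identity then says that the mode $J^-_{-1}$ at $z_0$ multiplies the correlator by the number

$$\mathcal J=\sum_{i=1}^n\frac{\mu_i}{z_0-z_i}. \tag{3.1}$$

Functions of $J^-_{-1}$ and $\bar J^-_{-1}$ are therefore well defined. In particular, we can use

$$\mathcal B_\nu=\int\frac{d^2c}{|c|^{2\nu+2}}\,e^{cJ^-_{-1}-\bar c\bar J^-_{-1}}=\pi\Delta(-\nu)\,|J^-_{-1}|^{2\nu}. \tag{3.2}$$

We define

$$F_j(\infty)=\mathcal B_\nu\,\Phi_{k-1-j}(\infty),\qquad \nu=k-1-2j. \tag{3.3}$$

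This operator is invariant under translations of $x$, and its weight under dilatations is $(k-j)-\nu=h$. It thus extends, by global $SL(2,\mathbb C)$ rotations, to a unique family $F_j(x)$ that transforms like $\Phi_j(x)$.

The precise form of (1.1) is the following. *For every $k>0$, and in every sphere correlator with two or more other primaries,*

$$\Phi_j(x)=\lambda_W^2\,A_j\,F_j(x), \tag{3.4}$$

*as an equality of meromorphic functions of the spins.*

The coefficient is finite and non-zero in the whole unitary range $0<2j+1<k$, and also on the continuous series $2j+1\in i\mathbb R\setminus\{0\}$.

### 3.2 Derivation

Apply (2.6) to $\Psi_j(\mu_0|z_0)$ and the $n$ other operators, and take $\mu_0\to0$ at generic $\mu_i$. One of the $n-1$ zeros in (2.7) approaches $z_0$:

$$y_0=z_0-\frac{\mu_0}{\mathcal J}+O(\mu_0^2).$$

The remaining $y_a$, and $v$, tend to their values for the $n$ other operators alone.

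In $\Theta_{n+1}$, the factors $(z_0-z_i)^{k/2}$ cancel against $(z_i-y_0)^{-k/2}$ in this limit. Likewise $(y_0-y_a)^{k/2}$ cancels against $(z_0-y_a)^{-k/2}$. Hence

$$|\Theta_{n+1}|^2=|y_0-z_0|^{-k}\,|\Theta_n|^2\,\big(1+O(\mu_0)\big).$$

Now use (2.9) with $\alpha=bh+1/2b$. The two exponents are $2h+k$ and $k-2j$. The correlator is therefore a sum of two series in $\mu_0,\bar\mu_0$, which start with $|\mu_0|^{2h}$ and $|\mu_0|^{-2j}$. For $2j\notin\mathbb Z$ they do not mix, and the coefficient of the first one is

$$\Big\langle\Phi_j(\infty|z_0)\prod_i\Psi_{j_i}\Big\rangle=\mathcal N\,\delta^2\Big(\sum_i\mu_i\Big)|\Theta_n|^2\,|\mathcal J|^{-2h}\,\Big\langle V_{bh}(z_0)\prod_iV_{\alpha_i}(z_i)\prod_aV_{-1/2b}(y_a)\Big\rangle_L . \tag{3.5}$$

Other values of $j$ follow by continuation.

The right-hand side depends on $j$ only through $|\mathcal J|^{-2h}V_{bh}$. We have $Q_L-bh=b(k-j)$ and $2bh-Q_L=-b\nu$, so (2.8) gives

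$$|\mathcal J|^{-2h}\,V_{bh}=r(-\nu)\,|\mathcal J|^{2\nu}\;|\mathcal J|^{-2(k-j)}\,V_{b(k-j)} .$$

The last two factors are those that appear in (3.5) for spin $k-1-j$. Thus

$$\Phi_j(\infty)=r(-\nu)\,|J^-_{-1}|^{2\nu}\,\Phi_{k-1-j}(\infty). \tag{3.6}$$

Finally,

$$\frac{r(-\nu)}{\pi\Delta(-\nu)}=\frac\nu\pi\,\lambda^\nu\,\frac{\Gamma(1-\nu/k)}{\Gamma(1+\nu/k)}=\frac k\pi\,\lambda^\nu\,\Delta\Big(\frac{2j+1}{k}\Big)=\lambda_W^2A_j .$$

This is (3.4) at $x=\infty$. Global $SL(2,\mathbb C)$ invariance gives it for all $x$.

Like (2.6), the identity is an equality of functions at generic $\mu_i$. Its Fourier transform is defined by analytic continuation, as for the ordinary reflection $j\to-1-j$. The exponential in (3.2) shifts the boundary points, so the transform reads

$$\Big\langle\Phi_j(\infty|z_0)\prod_i\Phi_{j_i}(x_i|z_i)\Big\rangle=\lambda_W^2A_j\int\frac{d^2c}{|c|^{2\nu+2}}\Big\langle\Phi_{k-1-j}(\infty|z_0)\prod_i\Phi_{j_i}\Big(x_i+\frac{c}{z_i-z_0}\,\Big|\,z_i\Big)\Big\rangle . \tag{3.7}$$

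In appendix A we verify (3.7) directly for the three-point function.

### 3.3 Two components of one state

A component of a state that falls off like $e^{-Qh_0\phi}$ produces a pole in correlators at $h_0+\sum_ih_i=1$. At this point the integral over $\phi$ diverges in the asymptotic region, and the residue is a free-field correlator of that component [22]. We now show that $\Phi_j$ has such a component with $h_0=k-j$.

Write (3.5) for spin $k-1-j$, and let $\epsilon=h_0+\sum_ih_i-1$. The Liouville momenta add up to $Q_L+b\epsilon$, so (2.10) applies as $\epsilon\to0$. Equation (2.7) implies

$$\mu_i=v\,\frac{\prod_a(z_i-y_a)}{\prod_{l\ne i}z_{il}},\qquad \mathcal J=v\,\frac{\prod_a(z_0-y_a)}{\prod_iz_{0i}} .$$

With these relations, the product of $|\Theta_n|^2$ and the free contractions in (2.10) equals

$$|v|^{-2\epsilon}\,|\mathcal J|^{2h_0}\prod_i|\mu_i|^{2h_i}\prod_{0\le i<l}|z_{il}|^{-4h_ih_l/k}.$$

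The factor $|\mathcal J|^{2h_0}$ cancels the one in (3.5). Using (3.4), we find

$$\Big\langle\Phi_j(\infty|z_0)\prod_i\Psi_{j_i}\Big\rangle\simeq\frac{\mathcal N}{b\epsilon}\,\lambda_W^2A_j\;\pi\Delta(-\nu)|\mathcal J|^{2\nu}\;\delta^2\Big(\sum_i\mu_i\Big)\prod_i|\mu_i|^{2h_i}\prod_{0\le i<l}|z_{il}|^{-4h_ih_l/k}. \tag{3.8}$$

The residue is the free-field correlator of $\lambda_W^2A_j\,\mathcal B_\nu\,e^{-Q(k-j)\phi}$, with $J^-=\beta$.

So the exact state has a tail $e^{-Q(k-j)\phi}$ in addition to its GR tail, and the ratio of the two is fixed. Neither can be present without the other. By (3.4), the exact operator associated with either tail determines all the correlators of the state.

### 3.4 Integer $k$ and $F=I^k$

For integer $k$ the coupling $\lambda_F$ diverges, as noted in [8,12]. The coefficient in (3.4) does not.

The case that needs care is $\nu=N$, with $N<k$ a positive integer. There $\mathcal B_\nu$ has a simple pole, with residue proportional to $(J^-_{-1}\bar J^-_{-1})^N$. At the same point $r(-\nu)$ has a simple pole, so $V_{b(k-j)}=V_{bh}/r(-\nu)$ has a simple zero. The product (3.3) is therefore finite. It is proportional to $(J^-_{-1}\bar J^-_{-1})^N$ acting on the derivative of $\Phi_{k-1-j}$ with respect to its spin. In this limit, (3.4) becomes a higher equation of motion of the kind studied in [23].

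The pole (3.8) then lies at $h+N+\sum_ih_i=1$, which is also where $N$ insertions of $I$ produce a pole. In the three-point function the two merge into a double pole (appendix A), so the tail acquires a factor of $\phi$. For $j=0$ we have $N=k-1$, and this is the coincidence written as $F=I^k$ in [12].

## 4. The fusion

It remains to show that $F_j$ is the partner defined in [12]. Since that definition uses the asymptotic free fields, this section is about free-field correlators.

### 4.1 $F_j\sim W^+*W_j$

In the variables of the coset, the Wakimoto operator $\gamma^{m-h}\bar\gamma^{\bar m-h}e^{-Qh\phi}$ is $e^{-Qh\phi}\chi^m\bar\chi^{\bar m}$. Here $\chi^m\bar\chi^{\bar m}$ denotes $e^{i\sqrt{2/k_b}\,(mX_L-\bar mX_R)}$ times the $J^3$ exponential that lifts it to the parent theory. The $\chi$'s have no contractions with one another. The other contractions are

$$W^\pm(y)\cdot e^{-Qh\phi}\chi^m\bar\chi^{\bar m}(0)\sim y^{\pm m-h}\bar y^{\pm\bar m-h},\qquad W^+(y)\cdot W^+(0)\sim|y|^2,\qquad W^+(y)\cdot W^-(0)\sim|y|^{-2k-2}. \tag{4.1}$$

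*In any free-field correlator of such operators, $n$ insertions $\mathcal B_{\nu_r}e^{-Qh_r\phi}(u_r)$ can be replaced by*

$$\frac1{n!}\Big(\int d^2y\,W^+(y)\Big)^n\prod_{r=1}^n\Big[e^{w_+-Qh_r\phi}(\chi\bar\chi)^{h_r-\nu_r}\Big](u_r). \tag{4.2}$$

To see this, write each $\mathcal B_{\nu_r}$ as in (3.2). Integrating out $\beta$ makes $\gamma$ a rational function,

$$\gamma(z)=\gamma_0+\sum_r\frac{c_r}{u_r-z}=\gamma_0\,\frac{\prod_s(z-y_s)}{\prod_r(z-u_r)},\qquad c_r=-\gamma_0\,\frac{\prod_s(u_r-y_s)}{\prod_{r'\ne r}u_{rr'}}. \tag{4.3}$$

Change variables from the residues $c_r$ to the zeros $y_s$. Each set of residues corresponds to $n!$ orderings of the zeros. Since $\partial\log c_r/\partial y_s=-1/(u_r-y_s)$, the Jacobian is a Cauchy determinant:

$$\prod_r\frac{d^2c_r}{|c_r|^2}=\frac1{n!}\prod_sd^2y_s\;\frac{\prod_{r<r'}|u_{rr'}|^2\prod_{s<s'}|y_{ss'}|^2}{\prod_{r,s}|u_r-y_s|^2}.$$

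Let the other operators be at $z_i$, and put $a_i=m_i-h_i$ and $\bar a_i=\bar m_i-h_i$. The integral over $\gamma_0$ imposes conservation of $J^3$. What is left of the $\beta\gamma$ correlator is

$$\frac1{n!}\int\prod_sd^2y_s\prod_{s<s'}|y_{ss'}|^2\prod_{r<r'}|u_{rr'}|^{2+2\nu_r+2\nu_{r'}}\prod_{r,s}|u_r-y_s|^{-2-2\nu_r}\prod_{i,s}\Big(\frac{z_i-y_s}{z_i-u_s}\Big)^{a_i}\Big(\frac{\bar z_i-\bar y_s}{\bar z_i-\bar u_s}\Big)^{\bar a_i}.$$

By (4.1), these factors are exactly the contractions of the exponentials $e^{\mp w_+}$ in (4.2). The contractions among the $e^{-Qh\phi}$ are the same on both sides, which completes the proof.

For the condensate, $\nu_r=h_r=k$, and the bracket in (4.2) is $W^-$. Equation (2.3) gives $-\lambda_FF=\lambda_W^2\,\mathcal B_k\,e^{-2\phi/Q}$. Hence

$$\frac1{n!}\Big(-\lambda_F\int F\Big)^n=\frac{\lambda_W^{2n}}{(n!)^2}\Big(\int W^+\Big)^n\Big(\int W^-\Big)^n. \tag{4.4}$$

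This is the duality between $F$ and $W$ proposed in [8]. Closely related integral identities underlie the derivations of the FZZ duality in [4,7].

For the partner, $\nu_r=k-1-2j$ and $h_r=k-j$, and (4.2) says that

$$F_j(\infty)\simeq\int d^2y\,W^+(y)\,W_j(0),\qquad W_j=e^{w_+-Q(k-j)\phi}(\chi\bar\chi)^{j+1}. \tag{4.5}$$

The coset part of $W_j$ has spin $\tilde j=\frac k2-j-1$ and $m=\bar m=-\tilde j-1$. It is the GFZZ dual of the lowest-weight state of spin $j$ [5,12].

The rest of the discrete representation is generated by the current zero modes, which commute with $\int W^+$. The Taylor coefficients of $F_j(x)$ at $x=\infty$ are thus the fusions $W^+*W_V$, for $V$ running over that representation. These are the operators $F_V$ of [12].

### 4.2 A closed form

For the continuous series we need $F_j(x)$ at finite $x$. Consider operators $f_i(\gamma(z_i))\,e^{-Qh_i\phi(z_i)}$, and let $Z_n$ be their free-field correlator with $n$ insertions of $F$. Charge conservation requires $nk+\sum_ih_i=1$. With $R(z)=\prod_r(z-u_r)$,

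$$Z_n=\frac{\lambda_W^{2n}}{n!}\prod_{i<l}|z_{il}|^{-4h_ih_l/k}\int d^2\gamma_0\prod_r\frac{d^2u_r\,d^2c_r}{|c_r|^{2k+2}}\prod_{r<r'}|u_{rr'}|^{-4k}\prod_i|R(z_i)|^{-4h_i}f_i(\gamma(z_i)). \tag{4.6}$$

We first show that this is $SL(2,\mathbb C)$ invariant. Write $\gamma=P/R$, so that $|c_r|=|P(u_r)/R'(u_r)|$. In terms of the resultant,

$$\prod_r|c_r|=|{\rm Res}(P,R)|\prod_{r<r'}|u_{rr'}|^{-2}.$$

Passing from $(\gamma_0,c_r)$ to the coefficients of $P$ gives a Jacobian $\prod_{r<r'}|u_{rr'}|^{-2}$. Passing from the unordered $u_r$ to the coefficients of $R$ gives another. All powers of $|u_{rr'}|$ cancel, leaving

$$Z_n=\lambda_W^{2n}\prod_{i<l}|z_{il}|^{-4h_ih_l/k}\int\frac{dP\,dR}{|{\rm Res}(P,R)|^{2k+2}}\prod_i|R(z_i)|^{-4h_i}f_i\Big(\frac{P(z_i)}{R(z_i)}\Big). \tag{4.7}$$

Under a common rescaling of $P$ and $R$, the integrand and measure together have degree $4(1-nk-\sum_ih_i)=0$. So (4.7) is an integral over the projective space of pairs $(P,R)$. The measure and the resultant are invariant when $SL(2,\mathbb C)$ acts on this pair. Such integrals over rational maps are familiar from worldsheet instantons [17,19].

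Now insert the incident wave $\delta^2(\gamma-x)e^{Qj\phi}$ at $z_0$. In (4.7) it contributes

$$\int d^2s\,|s|^{4j+2}\,\delta^2\big(P(z_0)-sx\big)\,\delta^2\big(R(z_0)-s\big),$$

which transforms like $\Phi_j(x)$. At $x=\infty$ it becomes $|P(z_0)|^{4j+2}\,\delta^2(R(z_0))$.

In $Z_{n+1}$, this delta function pins one of the $n+1$ poles to $z_0$. Call the residue of that pole $c_0$. In the form (4.6), the insertion gives $(n+1)\,|c_0|^{4j+2}\,|R'(z_0)|^{4j}$, and it has three effects:

- The weight of $c_0$ becomes $|c_0|^{-2k+4j}=|c_0|^{-2\nu-2}$.
- The power of $|z_0-u_r|$ becomes $-4(k-j)$.
- The power of $|z_0-z_i|$ becomes $-4(k-j)h_i/k$.

These are the factors produced by $\mathcal B_\nu e^{-Q(k-j)\phi}(z_0)$. By covariance, for every $x$ and every $n$,

$$Z_{n+1}\big[\delta^2(\gamma-x)\,e^{Qj\phi}\big]=\lambda_W^2\,Z_n\big[F_j(x)\big]. \tag{4.8}$$

The incident wave appears in $\Phi_j$ with coefficient $A_j$. Equation (4.8) therefore reproduces the amplitude $\lambda_W^2A_j$ in (3.4), without using Liouville theory.

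Finally, define the modes

$$F_{j;m,\bar m}=\int d^2x\,x^{j+m}\bar x^{j+\bar m}F_j(x),\qquad m-\bar m\in\mathbb Z .$$

Taking $n=0$ in (4.8) and using (4.4), we obtain their asymptotic form:

$$F_{j;m,\bar m}\simeq\int d^2y\,d^2u\;W^+(y)\,W^-(u)\;\big[e^{Qj\phi}\chi^m\bar\chi^{\bar m}\big](0). \tag{4.9}$$

This holds for any $j$ and $k$. It shows that the partner is a pair of oppositely wound strings attached to the incident wave.

## 5. BH and stringy information

We now apply the results to the modes of the BH. The Euclidean modes with unit incident wave are

$$V_{j;m,\bar m}=\frac1{A_j}\int d^2x\,x^{j+m}\bar x^{j+\bar m}\,\Phi_j(x)\simeq\left(e^{Qj\phi}+\mathcal R\,e^{-Qh\phi}\right)\chi^m\bar\chi^{\bar m}. \tag{5.1}$$

Equations (2.5) and (2.12) give the familiar exact reflection coefficient

$$\mathcal R=\frac{\pi\Delta(-2j-1)}{A_j}\,G_{m\bar m},\qquad G_{m\bar m}=\frac{\Gamma(j+1+m)\,\Gamma(j+1-\bar m)}{\Gamma(m-j)\,\Gamma(-j-\bar m)}. \tag{5.2}$$

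The identity (3.4) becomes

$$V_{j;m,\bar m}=\lambda_W^2\,F_{j;m,\bar m}. \tag{5.3}$$

There are two standard ways to pass to a real-time mode $V_{jE}$. One, used in [12], is to superpose the $J^3$ eigenstates into eigenstates of $J^2$. The other is to continue $m=-\bar m$ to $-i\omega$, where $\omega=E/4\pi T$ and $T$ is the Hawking temperature. Continuing from positive or from negative $m$ gives the infalling or the outgoing mode. Below the gap their difference, in which $e^{Qj\phi}$ cancels, is the bound mode.

Both procedures are linear and act at fixed $j$. Neither affects the coefficient in (3.4). Applying the same procedure to the two sides of (5.3), we conclude that *every mode of the BH, bound or scattering, satisfies*

$$V_{jE}=\lambda_W^2\,F_{jE}. \tag{5.4}$$

In appendix A we carry out the continuation for a three-point function. For generic probes, the pole (3.8) survives with a non-zero residue at real energies on both sides of the gap.

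For a massless mode, the partner falls off like

$$\exp\left[-Q\left(k+\tfrac12-\tfrac12\sqrt{1-2kE^2}\right)\phi\right]. \tag{5.5}$$

As $E^2$ crosses $1/2k$, this tail begins to oscillate, with envelope $e^{-Q(k+1/2)\phi}$.

Above the gap $j$ and $-1-j$ are on the same footing, and $V_{jE}=\mathcal R\,V_{-1-j,E}$. A scattering state thus has two such tails, $\lambda_W^2F_{jE}$ and $\lambda_W^2\mathcal R\,F_{-1-j,E}$. Their relative amplitude is the exact reflection coefficient. The folded-string component carries a copy of the scattering data that is measured at infinity.

It is now clear why these partners were not seen in [12]. A continuous representation has no extremal vector, so it is not isomorphic to a spectrally flowed discrete representation. However, for any $j$, the operator $\Phi_j(x)$ is extremal with respect to the subgroup that fixes $x$. Each $\Phi_j(x)$ has a winding dual, flowed about an axis that depends on $x$. The partner of a scattering mode is a superposition over these axes.

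When $\nu=N$ is a positive integer, the partner can be written without integrals. The expression (4.9) then has a pole, which is the one discussed in subsection 3.4. We show in appendix B that its residue is proportional to the local operator

$$G_{m\bar m}\;S_N(m)\,\bar S_N(\bar m)\;e^{-Q(k-j)\phi}\chi^m\bar\chi^{\bar m}, \tag{5.6}$$

where

$$S_N(m)=\sum_{n=0}^N(-1)^n\,\frac{(j+1+m)_{N-n}\,(j+1-m)_n}{(N-n)!\;n!}\;P^+_{N-n}P^-_n,\qquad P^\pm_n=e^{w_\pm}\partial^ne^{-w_\pm}. \tag{5.7}$$

Here $(a)_n$ is the Pochhammer symbol, and $\bar S_N$ is the right-moving copy of $S_N$.

The factor $G_{m\bar m}$ is shared with the GR wave (5.2), and $S_N$ is a polynomial in $m$. The continuation to real time is thus unambiguous. The result is a polynomial in derivatives of $\phi$ and $t$, multiplying $e^{-Q(k-j)\phi-iEt}$, and it is manifestly local with respect to energy eigenstates. For example, for $N=1$ in the bosonic coset it is proportional to

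$$\Big((j+1)\,\partial t+\frac{iE}{Q}\,\partial\phi\Big)\Big((j+1)\,\bar\partial t+\frac{iE}{Q}\,\bar\partial\phi\Big)\,e^{-Q(j+2)\phi-iEt},\qquad k=2j+2 .$$

## 6. Discussion

The pairing of exterior modes with folded-string excitations is a property of every mode of the black fivebrane, including those that make up the Hawking radiation. It comes from the affine Weyl reflection $j\to k-1-j$. Together with $j\to-1-j$, this generates the affine Weyl group. By iteration, the same state can be represented using any of the spins $j+nk$ and $nk-1-j$, with $n\in\mathbb Z$.

The identity also applies to the condensates. Take $j=0$ in (3.6) and act with $|J^-_{-1}|^2$. Since $r(1-k)=k\lambda_F/\lambda_I$, we get $\lambda_II=k\lambda_FF$ for the exact operators. This is compatible with the point made in [12] that both $I$ and $F$ must condense, which refers to the free-field components. Indeed, differentiating $\lambda_II+\lambda_FF$ with respect to $\log\lambda$ gives these components with just this ratio.

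There is also a limit on what the partner can do. By (5.4), any correlator that vanishes for $V_{jE}$ vanishes for $F_{jE}$. If the partner of a right-wedge mode has a tail in the left wedge, as suggested in [12], that tail gives no signal beyond those of the exact mode $V_{jE}$.

We have not constructed real-time amplitudes with four or more operators. Equation (5.4) holds for any linear continuation that defines them. We have also not treated higher genus, where the fate of an infalling observer may be decided. Our result shows that the escaping quanta are tied to the folded strings, but it does not settle whether the horizon is smooth.

## Appendix A. The three-point function

Let $\sigma=h_1+h_2-h$. The correlator of $\Phi_j(\infty|z_0)$ with $\Phi_{j_1}(x_1|z_1)$ and $\Phi_{j_2}(x_2|z_2)$ is $C(h)\,|x_{12}|^{-2\sigma}$ times the usual powers of the $z_{il}$. In the normalization (2.12), Teschner's structure constant [24,13] depends on $h$ as

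$$C(h)\propto\frac{(\lambda b^{-2b^2})^{-h}\;\Upsilon(2bh)}{\Upsilon\big(b(h+h_1+h_2-1)\big)\,\Upsilon(b\sigma)\,\Upsilon\big(b(h+h_1-h_2)\big)\,\Upsilon\big(b(h-h_1+h_2)\big)} . \tag{A.1}$$

The function $\Upsilon$ obeys $\Upsilon(Q_L-x)=\Upsilon(x)$ and $\Upsilon(x+b^{\pm1})=\Delta(b^{\pm1}x)\,b^{\pm(1-2b^{\pm1}x)}\,\Upsilon(x)$.

Let $h'=k-j$ and $\sigma'=\sigma-\nu$. Under $h\to h'$, the last two factors in the denominator are exchanged. The first factor is $\Upsilon(b\sigma'+1/b)$ for $h$, and $\Upsilon(b\sigma+1/b)$ for $h'$. Therefore

$$\frac{C(h)}{C(h')}=(\lambda b^{2-2b^2})^{\nu}\,\frac{\Upsilon(2bh)}{\Upsilon(2bh')}\,\frac{\Delta(\sigma)}{\Delta(\sigma')}=r(-\nu)\,\frac{\Delta(\sigma)}{\Delta(\sigma')}. \tag{A.2}$$

On the other side of (3.7), put $\zeta=z_{21}/(z_{10}z_{20})$. Then (2.5) gives

$$\int\frac{d^2c}{|c|^{2\nu+2}}\,|x_{12}+c\zeta|^{-2\sigma'}=\pi\Delta(-\nu)\,\frac{\Delta(\sigma)}{\Delta(\sigma')}\,|\zeta|^{2\nu}\,|x_{12}|^{-2\sigma}.$$

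The worldsheet dimension of $\Phi_j$ exceeds that of $\Phi_{k-1-j}$ by $\nu$, and $|\zeta|^{2\nu}$ accounts for this difference. Comparing with (A.2) confirms (3.7).

The pole (3.8) is the zero of $\Upsilon(b\sigma)$ at $\sigma=-k$. There the first factor in the denominator equals $\Upsilon(-b\nu)$. It vanishes for $\nu=N$, which gives the double pole mentioned in subsection 3.4.

To pass to real time, put $\Phi_j$ at a finite point $x$ and take $x_1=\infty$, $x_2=1$. The dependence on $x$ is $|1-x|^{-2(h+\delta)}$, with $\delta=h_2-h_1$. By (2.5), the correlator of $V_{j;m,-m}$ is

$$\frac{C(h)}{A_j}\,\pi\Delta(1-h-\delta)\,g(m),\qquad g(m)=\frac{\Gamma(h+m)\,\Gamma(\delta+m)}{\Gamma(1-h+m)\,\Gamma(1-\delta+m)} .$$

For the infalling and outgoing modes, $g(m)$ is replaced by $g(\mp i\omega)$. For the bound mode it is replaced by

$$g(-i\omega)-g(i\omega)=\frac{i}{\pi^2}\,\sinh(2\pi\omega)\,\sin\pi(h+\delta)\prod_\pm\Gamma(h\pm i\omega)\,\Gamma(\delta\pm i\omega).$$

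The pole at $\sigma=-k$ fixes $h_1+h_2$ and leaves $\delta$ free. For generic $\delta$ and real $E\neq0$, these factors are finite and non-zero. The pole is thus present for bound and scattering modes alike.

## Appendix B. The local form of the partner

We take $k$ generic. By (4.1), the integrand of (4.9) is

$$y^{j+m}\bar y^{j+\bar m}\,u^{j-m}\bar u^{j-\bar m}\,|y-u|^{-2k-2}\;:\!e^{-w_+(y)-w_-(u)}\,e^{Qj\phi}\chi^m\bar\chi^{\bar m}(0)\!: .$$

The pole at $\nu=N$ comes from the region in which $y$ and $u$ approach the origin together. Expand the exponentials in $y^{n_1}u^{n_2}P^+_{n_1}P^-_{n_2}/(n_1!\,n_2!)$, and similarly for the right-movers. Then set $y=u\xi$.

The powers of $u$ and $\bar u$ are $n_1+n_2-\nu-1$ and $\bar n_1+\bar n_2-\nu-1$. The integral over $u$ gives $\pi/(N-\nu)$ for the terms with $n_1+n_2=\bar n_1+\bar n_2=N$. By (2.5), the integral over $\xi$ is

$$\pi\Delta(-k)\,\frac{\Gamma(j+1+m+n_1)\,\Gamma(k-j-\bar m-\bar n_1)}{\Gamma(j+1+m+n_1-k)\,\Gamma(-j-\bar m-\bar n_1)} .$$

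At $k=2j+1+N$, the ratio of Gamma functions equals

$$G_{m\bar m}\,(-1)^{n_2+\bar n_1}\,(j+1+m)_{n_1}(j+1-m)_{n_2}\,(j+1+\bar m)_{\bar n_1}(j+1-\bar m)_{\bar n_2}.$$

Summing the terms, we find

$$F_{j;m,\bar m}\simeq\frac{(-1)^N\pi^2\Delta(-k)}{N-\nu}\;G_{m\bar m}\,S_N(m)\,\bar S_N(\bar m)\;e^{-Q(k-j)\phi}\chi^m\bar\chi^{\bar m},$$

which is (5.6). At $m=j+1$ only the $n=0$ term of (5.7) survives. It is proportional to $P^+_N$, the coset form of $\beta^N$, in agreement with (3.3).
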